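\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{assump}{Assumption}
\newenvironment{myassump}[1]{\renewcommand\theassump{#1}\begin{assump}}{\end{assump}}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\fmu}{\boldsymbol\mu}
\newcommand{\fgamma}{\boldsymbol\gamma}
\newcommand{\ftheta}{\boldsymbol\theta}
\newcommand{\fxi}{\boldsymbol\xi}
\newcommand{\fzeta}{\boldsymbol\zeta}
\newcommand{\feps}{\boldsymbol\varepsilon}
\newcommand{\fPi}{\boldsymbol\Pi}
\newcommand{\fSigma}{\boldsymbol\Sigma}
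\newcommand{\fOmega}{\boldsymbol\Omega}
\newcommand{\fDelta}{\boldsymbol\Delta}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}

\begin{document}

\title{A Second-moment Proof of FDR Control under High-dimensional Dynamic Factor Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yang and Du (2023) test many means under a dynamic factor model by splitting the sample chronologically. Their main theorem asserts that the false discovery rate (FDR) is asymptotically at most the nominal level $\beta$. We give a short, self-contained analysis of their procedure that uses no exponential inequality for dependent data, no Berry--Esseen theorem and no uniform expansion of principal components. Under fewer assumptions, and with no upper bound on the dimension, we prove that the FDR is at most $\beta e^{4\kappa_n}+o(1)$, where $\kappa_n$ measures the bias caused by removing the latent factors. The asserted control follows when $\kappa_n\to0$, for example when the loadings are bounded and $O(p/\log n)$ of the $p$ means are nonzero. The original statement has no such condition, and without one it is false: we construct Gaussian models that satisfy all of its hypotheses and have FDR tending to one. The condition $\kappa_n\to0$ cannot be relaxed to $\kappa_n\le c$ for any $c>0$.
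\end{abstract}

\section{Introduction}

Fund evaluation \citep{BSW10} and genomics \citep{LS08} both require testing thousands of means from strongly correlated measurements. The usual error criterion is the false discovery rate (FDR) of \citet{BH95}. Given observations $\mb X_1,\ldots,\mb X_n\in\R^p$ from a factor model with intercept $\fmu=(\mu_1,\ldots,\mu_p)^\top$, the problem is to test
\begin{equation}\label{hypo}
H_{0i}:\mu_i=0\quad\text{against}\quad H_{1i}:\mu_i\ne0,\qquad i=1,\ldots,p.
\end{equation}
We write $\mathcal I_0$ and $\mathcal I_1$ for the sets of true and false null hypotheses.

For serially independent data, \citet{FHG12}, \citet{LD19}, \citet{FKSZ19} and \citet{GLX21} first remove the common factors and then calibrate the adjusted statistics. A second line of work uses the threshold of \citet{BC15}, which relies on symmetry of the null statistics in place of $p$-values. \citet{ZRGL20}, \citet{DGSZ23} and \citet{DLXL23} create this symmetry by sample-splitting. Asymptotic proofs for such procedures typically have three parts: the null laws are nearly symmetric, the tail counts concentrate, and the threshold is not too large. \citet{FGLX25} state these parts as abstract sufficient conditions, and \citet{Zhang26} shows that marginal symmetry alone is not enough. In a given model, the work lies in verifying the three parts.

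\subsection{Dynamic Factor Models}

\citet{YD23} carry sample-splitting over to the model
\begin{equation}\label{model}
\mb X_t=\fmu+\mb B_o\mb F_{o,t}+\mb B_c\mb F_{c,t}+\mb e_t,\qquad t=1,\ldots,n,
\end{equation}
with observed factors $\mb F_{o,t}\in\R^{r_o}$, latent factors $\mb F_{c,t}\in\R^{r_c}$ and errors $\mb e_t\in\R^p$. Every factor and error coordinate is \emph{causal}: its value at time $t$ is a measurable function, which may depend on $t$, of $(\feps_t,\feps_{t-1},\ldots)$, where the innovation vectors $\feps_t$ are i.i.d. This allows nonlinear serial dependence of unspecified form.

Their Theorem 2 asserts asymptotic FDR control in this model. As outlined in their Section 3, the proof combines a new exponential inequality for causal processes, an expansion of the estimated loadings that is uniform over the $p$ rows, the Berry--Esseen theorem of \citet{Jirak16}, and an $m$-dependent approximation that separates the two halves of the sample. We know of no other proof. Our comparison is with that outline, as the version we consulted does not include the appendices.

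\subsection{Main Results and Contributions}

Our starting point is that the hypotheses of the theorem force at least $pn^{-1/4+\epsilon/2}$ strong signals. An error of order $pn^{-1/4}$ in any count is therefore harmless, even after multiplication by a power of $\log n$. Second moments deliver this accuracy, in two steps.

First, the estimator has to be expanded only in Euclidean norm, since a few badly approximated coordinates do not matter. An exact identity and the crudest perturbation bound for singular subspaces give such an expansion (Proposition~\ref{prop:lin}). Second, a smoothed count is a sum over coordinates, so its mean square error involves two coordinates at a time. One Lindeberg replacement in $\R^4$ and the Gaussian Poincar\'e inequality then handle normality, the dependence between the halves and the cross-sectional dependence together (Proposition~\ref{prop:count}). What remains is a calculation with two independent normal variables.

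The result is the bound $\mathrm{FDR}\le\beta e^{4\kappa_n}+o(1)$ of Theorem~\ref{thm:fdr}, where $\kappa_n$ is the normalized bias in \eqref{kappa}. It gives the conclusion of \citet{YD23} when $\kappa_n\to0$, and several of their assumptions turn out to be unnecessary. \emph{The condition $\kappa_n\to0$ is not among their hypotheses, and their statement as printed is false} (Proposition~\ref{prop:counter}). They do describe the alternative set as sparse, without bounding its size. If this is read as $|\mathcal I_1|=O(p/\log n)$ and the loadings are bounded, their theorem holds in full (Corollary~\ref{cor:sparse}).

The tools are classical. We use the dependence measure of \citet{Wu05}, the martingale approximation of \citet{Gordin69} in the form used by \citet{Wu07}, and a subspace bound of the type due to \citet{Wedin72}. Lindeberg's method for dependent sequences is developed much further by \citet{DR08} and \citet{DMR09}, and the discretization of thresholds follows \citet{Liu13}. We prove the versions that we need. Apart from basic linear algebra and probability, the only result we quote is the Gaussian Poincar\'e inequality.

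\subsection{Organization of the Paper}

Section~\ref{sec:method} recalls the procedure and Section~\ref{sec:theory} states the results. Section~\ref{sec:ext} contains the counterexamples and a central limit theorem, and Section~\ref{sec:conc} concludes. Appendices \ref{app:lin}--\ref{app:fdr} contain the complete proof of Theorem~\ref{thm:fdr}. Appendix~\ref{app:ext} proves the results of Section~\ref{sec:ext}.

We write $\mathcal H(\mb A)$ for the orthogonal projection onto the column space of $\mb A$, $\mathcal Q(\mb A)=\mb I-\mathcal H(\mb A)$, $s_j(\mb A)$ for the $j$th largest singular value and $\mb A_{i,\cdot}$ for the $i$th row. The symbol $\|\cdot\|$ is the Euclidean or spectral norm, $\|\cdot\|_F$ is the Frobenius norm, and $\|Y\|_q=(\E\|Y\|^q)^{1/q}$. A vector of ones is $\mb 1$. Limits are taken as $n\to\infty$ with $p=p_n$. Constants $K$ may vary between occurrences and do not depend on $n$, $p$ or any index.

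\section{Methodology}\label{sec:method}

The procedure in this section is that of \citet{YD23}. As in their theory, $r_o$ and $r_c$ are fixed and known.

\subsection{Estimation of $\fmu$}

Write the least squares projection of the latent factors on the observed ones as $\mb F_{c,t}=\fgamma+\boldsymbol\Psi\mb F_{o,t}+\mb W_t$, where $\mb W_t$ is centered and uncorrelated with $\mb F_{o,t}$. Put
\[
\mb H_t=\big(1,\ \mb F_{o,t}^\top,\ (\mb W_t+\fgamma)^\top\big)^\top .
\]
A \emph{block} is a set $J\subset\{1,\ldots,n\}$ of $m\ge n/3$ consecutive times. On a block, let $\mb X$ and $\mb E$ have columns $\mb X_t$ and $\mb e_t$, and let $\mb H=(\mb 1,\mb F_o,\mb Y)$ have rows $\mb H_t^\top$. Model \eqref{model} becomes
\begin{equation}\label{matrix}
\mb X=(\fmu,\ \mb B_o+\mb B_c\boldsymbol\Psi,\ \mb B_c)\,\mb H^\top+\mb E .
\end{equation}

\textbf{Step I: Time series regression.} Regress each row of $\mb X$ on $(\mb 1,\mb F_o)$. The intercepts form the vector $\mb X\mb v$, where $\mb v$ is the unique vector in the column space of $(\mb 1,\mb F_o)$ with $\mb 1^\top\mb v=1$ and $\mb F_o^\top\mb v=\mb 0$. With $\mb M=\mathcal Q((\mb 1,\mb F_o))$, the residual matrix is
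\[
\mb R=\mb X\mb M=\mb B_c\mb Y^\top\mb M+\mb E\mb M .
\]

\textbf{Step II: Principal components.} Let the columns of $\widehat{\mb U}$ be orthonormal eigenvectors for the $r_c$ largest eigenvalues of $\mb R\mb R^\top$.

\textbf{Step III: Cross-sectional regression.} Set $\widehat\fmu=\mathcal Q(\widehat{\mb U})\mb X\mb v$.

\subsection{Multiple Testing Procedure via Sample-splitting}

Split $\{1,\ldots,n\}$ into two blocks $J_1,J_2$ of sizes $m_1,m_2=n/2+O(1)$, equal when $n$ is even. Let $\widehat\fmu^{(k)}$ be the estimator on $J_k$, and put $T_i^{(k)}=\sqrt n\,\widehat\mu_i^{(k)}$ and $T_i=T_i^{(1)}T_i^{(2)}$. For $\cJ\subset\{1,\ldots,p\}$ define the tail counts
\[
N_{\cJ}^\pm(x)=\#\{i\in\cJ:\pm T_i\ge x\}.
\]
We omit the subscript when $\cJ$ contains all indices, and write $0$ for $\cJ=\mathcal I_0$. Fix $\beta\in(0,1)$ and call $x>0$ \emph{admissible} if
\[
1+N^-(x)\le\beta N^+(x).
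\]
Let $L$ be the infimum of the admissible values, with $\inf\emptyset=\infty$. The procedure rejects $H_{0i}$ in \eqref{hypo} when $T_i\ge L$. Its false discovery proportion is $\mathrm{FDP}(L)=N_0^+(L)/\{N^+(L)\vee1\}$, and $\mathrm{FDR}(L)=\E\,\mathrm{FDP}(L)$.

\section{Theoretical Results}\label{sec:theory}

We first replace the leading term of the estimator by a martingale, then expand the estimator, and finally compare the tail counts with Gaussian ones.

\subsection{A Martingale Approximation for Causal Processes}

Let $\cF_t=\sigma(\feps_s:s\le t)$. For a function $Y$ of the innovations, let $Y^{[s]}$ be its value after $\feps_s$ is replaced by an independent copy. The dependence measure of a causal process $y=(y_t)$ is
\[
\delta_q(y,\ell)=\sup_t\|y_t-y_t^{[t-\ell]}\|_q,\qquad\ell\ge0 .
\]
The factor process is stationary, its law does not depend on $n$, and the covariance matrices $\fSigma_F$ of $\mb F_{o,t}$ and $\fSigma_W$ of $\mb W_t$ are invertible. Hence $\fOmega=\E(\mb H_t\mb H_t^\top)$ is invertible. With $\mb u=(1,0,\ldots,0)^\top$ and $\fmu_F=\E\mb F_{o,t}$, define
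\[
g_t=\mb H_t^\top\fOmega^{-1}\mb u=1-\mb W_t^\top\fSigma_W^{-1}\fgamma-(\mb F_{o,t}-\fmu_F)^\top\fSigma_F^{-1}\fmu_F,\qquad\fxi_t=g_t\mb e_t .
\]
The two expressions for $g_t$ agree because both are linear in $\mb H_t$ and satisfy $\E(\mb H_tg_t)=\mb u$. Thus $\sigma_i^2=\sum_{t\in\mathbb Z}\E(\xi_{i,0}\xi_{i,t})$ is the long-run variance in \citet{YD23}. We keep their letters for the assumptions, and use H for the signal condition in their Theorem 2.

\begin{myassump}{A}\label{A}
$\E(\mb e_t\mb F_{o,t}^\top)=\mb 0$, $\E(\mb e_t\mid\mb W_t)=\mb 0$, and each process $(\xi_{i,t})_t$ is stationary.
\end{myassump}
\begin{myassump}{B}\label{B}
Every coordinate $y_t$ of $\mb e_t$, $\mb F_{o,t}$ or $\mb W_t$ satisfies $\|y_t\|_8\le K$.
\end{myassump}
\begin{myassump}{C}\label{C}
The eigenvalues of $\mb B_c^\top\mb B_c/p$ lie in $[1/K,K]$.
\end{myassump}
\begin{myassump}{D}\label{D}
For each $i$ and $t$, we have $\E(e_{i,t}e_{j,t}\mid\mb W_t)=0$ for all but at most $N_p^*$ indices $j$, where $N_p^*=o(p/n)$.
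\end{myassump}
\begin{myassump}{E}\label{Eass}
$n\|\fmu\|^2=o(p)$.
\end{myassump}
\begin{myassump}{G}\label{G}
Every coordinate $y_t$ of $\mb e_t$, $\mb F_{o,t}$ or $\mb W_t$ satisfies $\sum_{\ell}\ell^2\delta_6(y,\ell)\le K$.
\end{myassump}
\begin{myassump}{H}\label{H}
There is a set $\mathcal C_\mu$ of $\eta\ge1$ indices with $\min_{i\in\mathcal C_\mu}\sqrt n|\mu_i|/\sqrt{\log p}\to\infty$. For some fixed $\epsilon>0$, the number $\lambda=\log(p/\eta)$ satisfies
\[
2\lambda\max_i\sigma_i^2\le(1/2-\epsilon)\log n\,\min_i\sigma_i^2 .
\]
\end{myassump}

We also take $\max_i\sigma_i\ge1/K$. This is automatic when the error series come from one fixed sequence that is not entirely degenerate. It implies $N_p^*\ge1$, so $n=o(p)$. Assumptions \ref{Eass} and \ref{H} give $\eta\log p=o(p)$, and therefore
\begin{equation}\label{budget}
\lambda\to\infty,\qquad\eta\ge pn^{-1/4+\epsilon/2}\to\infty,\qquad\lambda/\min_i\sigma_i^2\le K\log n .
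\end{equation}

\begin{rmk}\label{rmk:extra}
\citet{YD23} assume more. They require moments of some order $d>8$, $\|\cov(\mb e_t)\|<\infty$ and $N_p^*/\eta\to0$. Their Assumption F requires $pn^{1-d/4}\to0$, together with a $p$-dependent bound on the tail sums $\sum_{\ell\ge\tau_n}\delta_d(y,\ell)$ for some $\log n\ll\tau_n\ll n^{1/4}$. We use none of these conditions.
\end{rmk}

\begin{lem}\label{lem:mart}
Under Assumptions \ref{A}, \ref{B}, \ref{D} and \ref{G}, we have $\sigma_i\le K$, and there are $\cF_t$-martingale differences $\mb D_t\in\R^p$ with the following properties. For a block $J$, put $\mb S=(\sqrt n/m)\sum_{t\in J}\mb D_t$. Uniformly in $i$ and $t$,
\begin{enumerate}[(i)]
\item $\|D_{i,t}\|_3+\sum_\ell\delta_3(D_i,\ell)\le K$;
\item $\|S_i-(\sqrt n/m)\sum_{t\in J}\xi_{i,t}\|_2\le Kn^{-1/2}$ and $\|S_i\|_2=\sqrt{n/m}\,\sigma_i+O(n^{-1/2})$;
\item $\|\cov(\mb S)\|\le Kpn^{-1/2}$.
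\end{enumerate}
\end{lem}

\subsection{A Mean-square Expansion of $\widehat\fmu$}

Step III removes the component of $\fmu$ along the loadings. The natural center of $\sqrt n\,\widehat\fmu$ is therefore
\[
\ftheta=\sqrt n\,\mathcal Q(\mb B_c)\fmu .
\]

\begin{prop}\label{prop:lin}
Under Assumptions \ref{A}--\ref{Eass} and \ref{G}, on any block,
\[
\|\sqrt n\,\widehat\fmu-\ftheta-\mb S\|^2=O_p(pn^{-1/2}).
\]
\end{prop}

The proof rests on an exact identity $\widehat\fmu=\mathcal Q(\widehat{\mb U})(\fmu+\mb E\mb w)$. The weights $\mb w$ give the intercept in an instrumental-variable regression on the true factors, with the estimated factors as instruments.

\subsection{FDR Control Theory}

Let $\mb S^{(k)}$ be the vector $\mb S$ for the block $J_k$. Let $\mb Z^{(1)},\mb Z^{(2)}$ be independent centered Gaussian vectors with $\cov(\mb Z^{(k)})=\cov(\mb S^{(k)})$. By Lemma~\ref{lem:mart}(ii) and \eqref{budget}, for large $n$,
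\begin{equation}\label{sd}
\sigma_i^2\le\var(Z_i^{(k)})\le K .
\end{equation}
Define the Gaussian counterparts of the statistics and of the counts by
\[
T_i^*=(\theta_i+Z_i^{(1)})(\theta_i+Z_i^{(2)}),\qquad G_{\cJ}^\pm(x)=\sum_{i\in\cJ}\PP(\pm T_i^*\ge x).
\]
The functions $G_{\cJ}^\pm$ are deterministic, continuous and nonincreasing.

\begin{prop}\label{prop:count}
Under Assumptions \ref{A}--\ref{Eass}, \ref{G} and \ref{H}, for any deterministic sets $\cJ=\cJ_n$ and either sign,
\[
\sup_{x\ge0}\frac{|N_{\cJ}^\pm(x)-G_{\cJ}^\pm(x)|}{G_{\cJ}^\pm(x)+\eta}=o_p(1).
\]
\end{prop}

The variable $T_i^*$ is symmetric if $\theta_i=0$. For a null index, however, $\theta_i=-\sqrt n\{\mathcal H(\mb B_c)\fmu\}_i$. We measure this bias by
\begin{equation}\label{kappa}
\kappa_n=\sqrt{n\log(p/\eta)}\ \max_{1\le i\le p}\frac{|\{\mathcal H(\mb B_c)\fmu\}_i|}{\sigma_i}.
\end{equation}

\begin{thm}\label{thm:fdr}
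Under Assumptions \ref{A}--\ref{Eass}, \ref{G} and \ref{H},
\[
\mathrm{FDP}(L)\le\beta e^{4\kappa_n}+o_p(1)\qquad\text{and}\qquad\mathrm{FDR}(L)\le\beta e^{4\kappa_n}+o(1).
\]
In particular, $\limsup\mathrm{FDR}(L)\le\beta$ if $\kappa_n\to0$.
\end{thm}

\begin{cor}\label{cor:sparse}
Suppose, in addition to these assumptions, that the entries of $\mb B_c$ are bounded and $|\mathcal I_1|=O(p/\log n)$. Then $\limsup\mathrm{FDR}(L)\le\beta$.
\end{cor}

\begin{rmk}
The size condition in Corollary~\ref{cor:sparse} holds whenever $|\mathcal I_1|=O(\eta)$, because $\eta\log p=o(p)$. The proof shows that it can be replaced by $\sqrt{n\log n}\sum_i|\mu_i|=o(p)$. This resembles the $\ell_1$ condition that \citet{WZHO17} use for confounder adjustment. An exponential inflation factor also appears, for a different source of asymmetry, in \citet{BCS20}.
\end{rmk}

\section{Extension}\label{sec:ext}

\subsection{Necessity of a Bias Condition}

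With bounded loadings, Assumption~\ref{Eass} makes the bias of $\sqrt n\,\widehat\mu_i$ tend to zero. This suffices for a central limit theorem. The procedure, however, compares the two tails about $\sqrt\lambda$ standard deviations from the center, where a vanishing shift can change their ratio without bound.

Let $n$ be even, $p=n^2$, $r_o=r_c=1$ and $\eta=\lceil pn^{-1/20}\rceil$. Let all the variables $F_{o,t}$, $F_{c,t}$ and $e_{i,t}/\sigma_i$ be independent $N(0,1)$. Take $a_n\to0$ with $\liminf a_n\sqrt{\log n}>0$, and write $\mb B_c=(b_1,\ldots,b_p)^\top$. We consider two designs, in each of which all unlisted coordinates have $\mu_i=0$ and $b_i=\sigma_i=1$.
\begin{enumerate}[(a)]
\item \emph{Bounded loadings.} There are $\eta$ coordinates with $\sqrt n\mu_i=\log n$ and $b_i=\sigma_i=1$. Another $\lceil a_np\rceil$ coordinates have $\sqrt n\mu_i=1$, $b_i=1$ and $\sigma_i=1/2$.
\item \emph{Only strong signals.} There are $\eta$ coordinates with $b_i=\sqrt{(p-\eta)/\eta}$, $\sqrt n\mu_i=2a_nb_i$ and $\sigma_i=1$.
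\end{enumerate}

\begin{prop}\label{prop:counter}
Both designs have $|\mathcal I_1|=o(p)$ and satisfy every hypothesis of Theorem 2 of \citet{YD23}. In both,
\[
\mathrm{FDR}(L)\ge\min\big\{1,\ \beta\cosh(a_n\sqrt{\log n}/4)\big\}-o(1).
\]
In design (a), $\kappa_n\le a_n\sqrt{\log n}$ for large $n$.
\end{prop}

With $a_n=(\log n)^{-1/4}$ the FDR tends to one. Hence neither condition in Corollary~\ref{cor:sparse} can be dropped. With $a_n=c/\sqrt{\log n}$, design (a) has $\kappa_n\le c$ and $\liminf\mathrm{FDR}(L)>\beta$. No bound on $\kappa_n$ weaker than $\kappa_n=o(1)$ can therefore guarantee control.

\subsection{CLT for $\widehat\mu_i$}

Our proof of Theorem~\ref{thm:fdr} does not pass through the central limit theorem of \citet[Theorem 1]{YD23}. That result follows from the same identity when the loadings are bounded and the variances are nondegenerate.

\begin{prop}\label{prop:clt}
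Suppose that Assumptions \ref{A}--\ref{Eass} and \ref{G} hold, the entries of $\mb B_c$ are bounded, and $\min_i\sigma_i\ge1/K$. Then, for the full-sample estimator, the distribution of $\sqrt n(\widehat\mu_i-\mu_i)/\sigma_i$ converges to $N(0,1)$ uniformly in $i$.
\end{prop}

\section{Conclusions}\label{sec:conc}

Two questions remain open. First, our argument uses the lower bound on $\eta$ in \eqref{budget}. With far fewer strong signals, the counts would have to be approximated more accurately. Second, \citet{YD23} also propose a bias correction based on negative controls. Proposition~\ref{prop:counter} shows that a correction can be needed even under Assumption~\ref{Eass}, and it would be useful to know whether theirs removes the factor $e^{4\kappa_n}$.

\appendix

\section{Proofs of Lemma~\ref{lem:mart} and Proposition~\ref{prop:lin}}\label{app:lin}

Put $\cP_sY=\E(Y\mid\cF_s)-\E(Y\mid\cF_{s-1})=\E(Y-Y^{[s]}\mid\cF_s)$. Then $\|\cP_sY\|_q\le\|Y-Y^{[s]}\|_q$, and $Y-\E Y=\sum_s\cP_sY$ is a sum of martingale differences. Orthogonality and H\"older's inequality give
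\begin{equation}\label{covineq}
|\cov(Y,Y')|\le\sum_s\|Y-Y^{[s]}\|_3\,\|Y'-Y'^{[s]}\|_{3/2}.
\end{equation}
Let $y_t$ be either $\xi_{i,t}$ or a product of two coordinates of $(\mb e_t,\mb H_t)$. By Assumptions \ref{B} and \ref{G} and H\"older's inequality,
\begin{equation}\label{dep}
\sum_{\ell\ge0}(1+\ell)^2\delta_3(y,\ell)\le K .
\end{equation}
By \eqref{covineq}, $|\cov(y_t,y_{t+k})|\le\sum_\ell\delta_3(y,\ell)\delta_3(y,\ell+k)$ for $k\ge0$, and these bounds are summable against $1+k$. Hence $\sigma_i\le K$, and on a block
\begin{equation}\label{varsum}
\var\Big(\sum_{t\in J}y_t\Big)\le Kn,\qquad\var\Big(\sum_{t\in J}\xi_{i,t}\Big)=m\sigma_i^2+O(1).
\end{equation}
Assumption~\ref{A} gives $\E(\mb e_t\mb H_t^\top)=\mb 0$, so $\E\fxi_t=\mb 0$. Each row of $\cov(\mb e_t)$ has at most $N_p^*$ nonzero entries, so
\begin{equation}\label{opnorm}
\|\cov(\mb e_t)\|\le KN_p^*=o(p/n).
\end{equation}

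\begin{proof}[Proof of Lemma~\ref{lem:mart}]
Define
\[
\fzeta_t=\sum_{\ell\ge1}\E(\fxi_{t+\ell}\mid\cF_t),\qquad\mb D_t=\fxi_t+\fzeta_t-\fzeta_{t-1}=\sum_{\ell\ge0}\cP_t\fxi_{t+\ell}.
\]
We have $\|\zeta_{i,t}\|_3\le\sum_{\ell\ge1}\sum_{j\ge\ell}\delta_3(\xi_i,j)$ and, by conditional Jensen, $\delta_3(\zeta_i,k)\le\sum_{j>k}\delta_3(\xi_i,j)$. So \eqref{dep} gives $\|\zeta_{i,t}\|_3\le K$ and (i). The terms $\fzeta_t-\fzeta_{t-1}$ telescope, which together with \eqref{varsum} gives (ii).

For (iii), fix a unit vector $\mb a\in\R^p$ and put $y_t=\mb a^\top\mb e_t/\sqrt p$ and $z_t=y_tg_t$. Since $\sum_i|a_i|\le\sqrt p$, we have $\|y_t\|_8\le K$, and $z$ satisfies \eqref{dep}. By \eqref{opnorm}, $\|y_t\|_2\le Kn^{-1/2}$. H\"older's inequality gives
\[
\|z_t\|_2\le\|y_t\|_2^{2/3}\|y_t\|_8^{1/3}\|g_t\|_8\le Kn^{-1/3}.
\]
Split the sum $\mb a^\top\mb D_t/\sqrt p=\sum_\ell\cP_tz_{t+\ell}$ at $k=\lceil n^{1/6}\rceil$. The part with $\ell\ge k$ has $L^2$ norm at most $Kk^{-2}$. For the other part, use Cauchy--Schwarz and $\sum_t\|\cP_tz_s\|_2^2=\|z_s\|_2^2$. This yields
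\[
\frac{\var(\mb a^\top\mb S)}{p}\le\frac Kn\sum_{t=1}^n\Big(k\sum_{\ell<k}\|\cP_tz_{t+\ell}\|_2^2+k^{-4}\Big)\le K(kn^{-2/3}+k^{-4})\le Kn^{-1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lin}]
Write $\fPi=\mathcal H(\mb B_c)$, $\widehat\fPi=\widehat{\mb U}\widehat{\mb U}^\top$ and $\widehat{\mb Q}=\mb I-\widehat\fPi$. Applying \eqref{varsum} entry by entry gives
\[
\mb H^\top\mb H/m=\fOmega+O_p(n^{-1/2}),\qquad\|\mb E\mb H\|_F=O_p(\sqrt{np}),\qquad\|\mb E\mb E^\top-\E(\mb E\mb E^\top)\|_F=O_p(p\sqrt n).
\]
By \eqref{opnorm}, both $\|\E(\mb E\mb E^\top)\|$ and $\E\|\mb E^\top\fPi\|_F^2$ are $o(p)$. Hence
\begin{equation}\label{Enorm}
\|\mb E\|=O_p(\sqrt p\,n^{1/4}),\qquad\|\mb E^\top\fPi\|=o_p(\sqrt p).
\end{equation}

\emph{A crude subspace bound.} Let $\mb A=\mb B_c\mb Y^\top\mb M$, so that $\|\mb R-\mb A\|\le\|\mb E\|$. The Schur complement $\mb Y^\top\mb M\mb Y/m$ converges in probability to $\fSigma_W$. Thus $s_{r_c}(\mb A)\ge\sqrt{np}/K$ with probability tending to one, by Assumption~\ref{C}. Since $\mb A$ has rank at most $r_c$, we have $\|\widehat{\mb Q}\mb R\|=s_{r_c+1}(\mb R)\le\|\mb E\|$. The projections $\fPi$ and $\widehat\fPi$ have equal rank, so
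\begin{equation}\label{wedin}
\|\widehat\fPi-\fPi\|=\|\widehat{\mb Q}\fPi\|\le\frac{\|\widehat{\mb Q}\mb A\|}{s_{r_c}(\mb A)}\le\frac{2\|\mb E\|}{s_{r_c}(\mb A)}=O_p(n^{-1/4}).
\end{equation}
It follows that $\|(\mb B_c^\top\widehat{\mb U})^{-1}\|=O_p(p^{-1/2})$ and $\|\mb E^\top\widehat{\mb U}\|\le\|\mb E^\top\fPi\|+\|\mb E\|\,\|\widehat\fPi-\fPi\|=O_p(\sqrt p)$. Therefore
\[
\fDelta:=\mb E^\top\widehat{\mb U}(\mb B_c^\top\widehat{\mb U})^{-1}\qquad\text{satisfies}\qquad\|\fDelta\|=O_p(1).
\]

\emph{An exact identity.} Put $\widehat{\mb H}=(\mb 1,\mb F_o,\mb Y+\fDelta)$. Then $\mb H^\top\widehat{\mb H}/m=\fOmega+O_p(n^{-1/2})$, and with probability tending to one we can define
\[
\mb c=(\mb H^\top\widehat{\mb H}/m)^{-1}\mb u=\fOmega^{-1}\mb u+O_p(n^{-1/2}),\qquad\mb w=\widehat{\mb H}\mb c/m .
\]
Since $\mb H^\top\mb w=\mb u$, we have $\mb X\mb w=\fmu+\mb E\mb w$ by \eqref{matrix}, and $(\mb I-\mb M)\mb w=\mb v$ by the definition of $\mb v$. Next, $\mb R^\top\widehat{\mb U}=\mb M(\mb Y+\fDelta)\mb B_c^\top\widehat{\mb U}$, so $\mb M\mb w$ lies in the column space of $\mb R^\top\widehat{\mb U}$. The columns of $\widehat{\mb U}$ are eigenvectors of $\mb R\mb R^\top$, so $\widehat{\mb Q}\mb X\mb R^\top\widehat{\mb U}=\widehat{\mb Q}\mb R\mb R^\top\widehat{\mb U}=\mb 0$. Hence $\widehat{\mb Q}\mb X\mb M\mb w=\mb 0$, and
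\begin{equation}\label{identity}
\widehat\fmu=\widehat{\mb Q}\mb X(\mb I-\mb M)\mb w=\widehat{\mb Q}(\fmu+\mb E\mb w).
\end{equation}

\emph{Conclusion.} Because $\mb E\mb H\fOmega^{-1}\mb u=\sum_{t\in J}\fxi_t$, we have $\sqrt n\,\mb E\mb w=\mb S+\mb r$ with
\begin{equation}\label{rem}
\mb r=\Big(\frac{\sqrt n}{m}\sum_{t\in J}\fxi_t-\mb S\Big)+\frac{\sqrt n}{m}\mb E\mb H(\mb c-\fOmega^{-1}\mb u)+\frac{\sqrt n}{m}\mb E(\widehat{\mb H}-\mb H)\mb c .
\end{equation}
The first two terms have norm $O_p(\sqrt{p/n})$, and the third has norm $O_p(\sqrt p\,n^{-1/4})$ by \eqref{Enorm}. Now \eqref{identity} reads
\[
\sqrt n\,\widehat\fmu-\ftheta-\mb S=\widehat{\mb Q}\mb r-\fPi\mb S-(\widehat\fPi-\fPi)(\sqrt n\fmu+\mb S).
\]
Lemma~\ref{lem:mart}(iii) gives $\E\|\fPi\mb S\|^2\le r_c\|\cov(\mb S)\|\le Kpn^{-1/2}$. Assumption~\ref{Eass} and Lemma~\ref{lem:mart}(ii) give $\|\sqrt n\fmu+\mb S\|=O_p(\sqrt p)$. With \eqref{wedin}, each term on the right has norm $O_p(\sqrt p\,n^{-1/4})$.
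\end{proof}

\section{Proof of Proposition~\ref{prop:count}}\label{app:count}

Write $\mb t_i=(T_i^{(1)},T_i^{(2)})$, $\mb s_i=(S_i^{(1)},S_i^{(2)})$ and $\mb z_i=(Z_i^{(1)},Z_i^{(2)})$. Call a $C^3$ function \emph{regular} if it and its partial derivatives of order at most three are bounded by $K$. We use two facts about Gaussian vectors.

The first is the Poincar\'e inequality \citep[Theorem 3.20, after a linear change of variables]{BLM13}. For a Gaussian vector $\mb Z$ and a continuously differentiable $f$, it states that $\var f(\mb Z)\le\|\cov(\mb Z)\|\,\E\|\nabla f(\mb Z)\|^2$.

The second concerns shifts. For a Borel set $A\subset\R^2$, a vector $\mb b\in\R^2$ and $\alpha=\|\mb b\|/\sigma_i$,
\begin{equation}\label{shift}
\PP(\mb z_i+\mb b\in A)\le\exp(2\alpha\sqrt\lambda+\alpha^2/2)\,\PP(\mb z_i\in A)+(\eta/p)^2 .
\end{equation}
To see this, evaluate the log-likelihood ratio of the two laws at $\mb z_i+\mb b$. It equals $\alpha_0U+\alpha_0^2/2$, where $U\sim N(0,1)$ and $0\le\alpha_0\le\alpha$ by \eqref{sd}. The event $U>2\sqrt\lambda$ has probability at most $e^{-2\lambda}=(\eta/p)^2$, which proves \eqref{shift}. Summed over $i$, the last term of \eqref{shift} contributes at most $\eta^2/p=o(\eta)$.

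\begin{lem}\label{lem:smooth}
For regular functions $f_i:\R^2\to\R$,
\[
\E\Big[\sum_{i\in\cJ}\{f_i(\mb s_i)-\E f_i(\mb z_i)\}\Big]^2\le Kp^2n^{-1/2}.
\]
\end{lem}

\begin{proof}
We claim that for every regular $\varphi:\R^4\to\R$ and all $i,j$,
\begin{equation}\label{lindeberg}
|\E\varphi(\mb s_i,\mb s_j)-\E\varphi(\mb z_i,\mb z_j)|\le Kn^{-1/2}.
\end{equation}
Write $(\mb s_i,\mb s_j)=\sum_{t=1}^n\mb x_t$. For $t\in J_k$, the vector $\mb x_t$ has the entries $\sqrt nD_{i,t}/m_k$ and $\sqrt nD_{j,t}/m_k$ in the two positions belonging to $J_k$, and zeros elsewhere. Let $\mb x_t^*\sim N(\mb 0,\cov(\mb x_t))$ be independent of each other and of the innovations. Martingale differences are orthogonal, so $\sum_t\mb x_t^*$ has the law of $(\mb z_i,\mb z_j)$.

With $\mb y_t=\sum_{s<t}\mb x_s+\sum_{s>t}\mb x_s^*$, the difference in \eqref{lindeberg} equals $\sum_t\E\{\varphi(\mb y_t+\mb x_t)-\varphi(\mb y_t+\mb x_t^*)\}$. Expand the $t$th summand at $\mb y_t$. The linear terms have mean zero, and the cubic remainders have mean $O(n^{-3/2})$. The quadratic terms leave
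\[
\frac12\sum_{a,b=1}^4\cov\big(\partial_{ab}\varphi(\mb y_t),\ x_{t,a}x_{t,b}\big).
\]
By Lemma~\ref{lem:mart}(i) and H\"older's inequality,
\[
\sup_s\|\mb y_t-\mb y_t^{[s]}\|_3\le Kn^{-1/2},\qquad\sum_s\|x_{t,a}x_{t,b}-(x_{t,a}x_{t,b})^{[s]}\|_{3/2}\le Kn^{-1}.
\]
Apply \eqref{covineq} conditionally on the Gaussian vectors, which are independent of $\mb x_t$. Since $\partial_{ab}\varphi$ is Lipschitz, each covariance is $O(n^{-3/2})$. Summing over $t$ proves \eqref{lindeberg}.

Now center $f_i$ so that $\E f_i(\mb z_i)=0$, and apply \eqref{lindeberg} to each product $f_i(\mb s_i)f_j(\mb s_j)$. The expectation in the lemma is then at most $\var\{\sum_{i\in\cJ}f_i(\mb z_i)\}+Kp^2n^{-1/2}$. The gradient of this sum has squared norm at most $Kp$. The Poincar\'e inequality and Lemma~\ref{lem:mart}(iii) therefore bound the variance by $Kp^2n^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
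For $x\ge0$, split the set $\{z_1z_2\ge x\}$ according to whether $z_1+z_2\ge0$ or $z_1+z_2<0$. Reflecting $z_2$ gives a similar split of $\{z_1z_2\le-x\}$. It suffices to treat the four pieces separately. We treat
\[
A_x=\{z\in\R^2:z_1z_2\ge x,\ z_1+z_2\ge0\},
\]
which is closed under increasing either coordinate. The other pieces have this property after a change of signs, and the argument for them is the same. Let
\[
N(x)=\#\{i\in\cJ:\mb t_i\in A_x\},\qquad G(x)=\sum_{i\in\cJ}\PP(\theta_i\mb 1+\mb z_i\in A_x).
\]

Put $h=1/\log n$. Let $\boldsymbol\omega$ be an independent random vector with a fixed smooth density supported in $[1,2]^2$, and define
\[
f_i^\pm(z)=\PP(\theta_i\mb 1+z\pm h\boldsymbol\omega\in A_x).
\]
Differentiating the density shows that $h^3f_i^\pm$ is regular. If $\|\mb t_i-\theta_i\mb 1-\mb s_i\|\le h$, the monotonicity of $A_x$ gives
\[
f_i^-(\mb s_i)\le I(\mb t_i\in A_x)\le f_i^+(\mb s_i).
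\]
By Proposition~\ref{prop:lin}, the number $N_{\rm bad}$ of remaining indices is $O_p(h^{-2}pn^{-1/2})=o_p(\eta)$.

Conditionally on $\boldsymbol\omega$, apply \eqref{shift} in both directions with $\mb b=\pm h\boldsymbol\omega$. By \eqref{budget}, $\alpha\sqrt\lambda\le Kh\sqrt{\log n}\to0$. Hence $\sum_{i\in\cJ}\E f_i^\pm(\mb z_i)=\{1+o(1)\}G(x)+o(\eta)$ uniformly in $x$. Lemma~\ref{lem:smooth} now gives random variables $Y_x\ge0$ such that
\[
|N(x)-G(x)|\le o(1)\{G(x)+\eta\}+N_{\rm bad}+Y_x,\qquad\E Y_x\le Kh^{-3}pn^{-1/4}.
\]

It remains to make this uniform in $x$. Set $N(\infty)=G(\infty)=0$. The function $\log\{G(x)+\eta\}$ is continuous and nonincreasing on $[0,\infty]$, and it falls by at most $\log(1+p/\eta)\le\log n$ in total. Choose a grid of at most $K\log^2n$ points, including $0$ and $\infty$, such that it falls by at most $1/\log n$ between neighbors. The sum of $Y_x$ over the grid has mean at most $Kpn^{-1/4}\log^5n$, which is $o(\eta)$ by \eqref{budget}. This proves the claim on the grid. Since $N$ and $G$ are monotone, and $G+\eta$ changes by a factor $1+o(1)$ between neighbors, it holds for all $x\ge0$.
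\end{proof}

\section{Proofs of Theorem~\ref{thm:fdr} and Corollary~\ref{cor:sparse}}\label{app:fdr}

\begin{proof}[Proof of Theorem~\ref{thm:fdr}]
The bounds are trivial when $\beta e^{4\kappa_n}\ge1$, so we may assume that $\kappa_n$ is bounded. Then $\max_i|\theta_i-\sqrt n\mu_i|\le K\kappa_n/\sqrt\lambda\to0$, and hence
\begin{equation}\label{strong}
\min_{i\in\mathcal C_\mu}|\theta_i|/\sqrt{\log p}\to\infty .
\end{equation}

\emph{There are many rejections.} By \eqref{sd}, we can choose $x_*=K\log p$ so that $\PP(\|\mb z_i\|^2\ge x_*)\le1/p$ for all $i$. When $\|\mb z_i\|^2<x_*$, we have $T_i^*\ge-(Z_i^{(1)}-Z_i^{(2)})^2/4>-x_*$. If in addition $i\in\mathcal C_\mu$, then $T_i^*\ge x_*$ by \eqref{strong}. Thus $G^-(x_*)\le1$ and $G^+(x_*)\ge\eta-1$. By Proposition~\ref{prop:count}, with probability tending to one, $x_*$ is admissible and
\begin{equation}\label{many}
N^+(L)\ge N^+(x_*)\ge\eta/2 .
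\end{equation}

\emph{The null tails nearly balance.} Changing the sign of $Z_i^{(2)}$ shows that $-T_i^*$ has the law of $(\theta_i+Z_i^{(1)})(-\theta_i+Z_i^{(2)})$. This expression becomes $T_i^*$ when $\mb z_i$ is shifted by $\mb b=(0,2\theta_i)$. For $i\in\mathcal I_0$ we have $\|\mb b\|/\sigma_i\le2\kappa_n/\sqrt\lambda$. So \eqref{shift} gives, uniformly in $x$,
\begin{equation}\label{balance}
G_0^+(x)\le\{e^{4\kappa_n}+o(1)\}G_0^-(x)+o(\eta).
\end{equation}

\emph{Conclusion.} Work on the event \eqref{many}. Since $G_0^+$ is continuous, there is an admissible $x\ge L$ with $G_0^+(L)\le G_0^+(x)+1$. We apply Proposition~\ref{prop:count}, then \eqref{balance}, then Proposition~\ref{prop:count} again:
\begin{align*}
N_0^+(L)&\le\{1+o_p(1)\}G_0^+(x)+o_p(\eta)\\
&\le\{e^{4\kappa_n}+o_p(1)\}G_0^-(x)+o_p(\eta)\ \le\ \{e^{4\kappa_n}+o_p(1)\}N_0^-(x)+o_p(\eta).
\end{align*}
By admissibility, $N_0^-(x)\le\beta N^+(x)\le\beta N^+(L)$. Dividing by $N^+(L)\ge\eta/2$ gives the bound on the FDP. The bound on the FDR follows because $\mathrm{FDP}\le1$.
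\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sparse}]
Bounded loadings and Assumption~\ref{C} make every entry of $\mathcal H(\mb B_c)$ at most $K/p$ in absolute value. By \eqref{budget}, Cauchy--Schwarz and Assumption~\ref{Eass},
\[
\kappa_n\le\frac{K\sqrt{n\log n}}{p}\sum_i|\mu_i|\le K\Big(\frac{|\mathcal I_1|\log n}{p}\Big)^{1/2}\Big(\frac{n\|\fmu\|^2}{p}\Big)^{1/2}\to0 .\qedhere
\]
\end{proof}

\section{Proofs for Section~\ref{sec:ext}}\label{app:ext}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
\emph{The hypotheses.} The data are i.i.d.\ Gaussian, $g_t=1$, $N_p^*=1$ and $\|\cov(\mb e_t)\|=1$. All dependence measures vanish at positive lags. This verifies Assumptions \ref{A}, \ref{B}, \ref{D} and \ref{G}, and also the conditions in Remark~\ref{rmk:extra} with $d=16$. In design (a), $\|\mb B_c\|^2=p$ and $n\|\fmu\|^2=\eta\log^2n+\lceil a_np\rceil$. In design (b), $\|\mb B_c\|^2=2(p-\eta)$ and $n\|\fmu\|^2=4a_n^2(p-\eta)$. So Assumptions \ref{C} and \ref{Eass} hold. The strong signals are exactly the $\eta$ coordinates listed first. Assumption~\ref{H} holds with $\epsilon=1/10$, because $2\lambda\le(\log n)/10$ and $1/4\le\sigma_i^2\le1$.

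In both designs $\sqrt n\,\mathcal H(\mb B_c)\fmu=a\mb B_c$, with $a=(\eta\log n+\lceil a_np\rceil)/p$ in (a) and $a=a_n$ in (b). Thus $a_n\le a=\{1+o(1)\}a_n$. Every null index has $\theta_i=-a$, and in (a) we get $\kappa_n=2a\sqrt\lambda\le a_n\sqrt{\log n}$ for large $n$. Condition \eqref{strong} holds in both designs. The derivation of \eqref{many} used only \eqref{sd}, \eqref{strong} and Proposition~\ref{prop:count}, so \eqref{many} holds too.

\emph{The Gaussian counts.} Here $\mb D_t=\mb e_t$ and $Z_i^{(k)}\sim N(0,2\sigma_i^2)$. So $T_i^*$ has the law of $(\theta_i+\sigma_iU)^2-\sigma_i^2V^2$, with $U,V$ independent $N(0,1)$. Let $q(x)=\PP(U^2-V^2\ge x)$. For a null index and $x\ge0$,
\begin{align*}
\PP(T_i^*\ge x)&=e^{-a^2/2}\,\E\{\cosh(aU)I(U^2-V^2\ge x)\}\ge e^{-a^2/2}\cosh(a\sqrt x)\,q(x),\\
\PP(T_i^*\le-x)&=\PP\{(U-a)^2\le V^2-x\}\le q(x).
\end{align*}
The last inequality holds because, among intervals of a given length, the centered one has the largest normal probability. Put $x_0=(\log n)/16$ and $C_n=\cosh(a_n\sqrt{x_0})$. Then
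\begin{equation}\label{unbalanced}
G_0^-(x)\le\{1+o(1)\}G_0^+(x)/C_n\quad\text{for }x\ge x_0 .
\end{equation}
Also $q(x_0)\ge\PP(|V|\le1)\PP(U^2\ge x_0+1)=n^{-1/32+o(1)}$, so $G_0^+(x_0)/\eta\to\infty$.

The strong signals contribute at most $\eta$ to $G^+$ and $o(\eta)$ to $G^-$. For each of the $o(p)$ weak signals in (a), the density of $(\theta_i+U/2,V/2)$ is at most $K$ times that of $(U-a,V)$, since the means are bounded and the variances are smaller. Hence, uniformly in $x\ge0$,
\begin{equation}\label{nonnull}
G^+(x)\le\{1+o(1)\}G_0^+(x)+\eta,\qquad G^-(x)\le\{1+o(1)\}G_0^-(x)+o(\eta).
\end{equation}

\emph{The FDP.} If $L\le x_0$, then $G_0^+(L)\ge G_0^+(x_0)$, so \eqref{nonnull} and Proposition~\ref{prop:count} give $\mathrm{FDP}(L)=1-o_p(1)$. Suppose instead that $x_0<L<\infty$. No value below $L$ is admissible and the counts are left-continuous, so $\beta N^+(L)\le1+N^-(L)$. By Proposition~\ref{prop:count}, \eqref{nonnull} and \eqref{unbalanced},
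\[
\beta N^+(L)\le\{1+o_p(1)\}N_0^+(L)/C_n+o_p(\eta).
\]
With \eqref{many}, this gives $\mathrm{FDP}(L)\ge\{\beta-o_p(1)\}C_n$. In either case $\mathrm{FDP}(L)\ge\min(1,\beta C_n)-o_p(1)$, and taking expectations completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:clt}]
It suffices to treat an arbitrary sequence of indices $i=i_n$. Use the notation of Appendix~\ref{app:lin} with $m=n$. By \eqref{identity},
\[
\sqrt n(\widehat\fmu-\fmu)=\mb S+\mb r-\mb d,\qquad\mb d=\widehat\fPi(\sqrt n\fmu+\mb S+\mb r).
\]
The bounds proved there and Assumption~\ref{Eass} give $\|\mb d\|=o_p(\sqrt p)$. Bounded loadings give $\|\mb R_{i,\cdot}\|^2=O_p(n)$. Since $s_{r_c}(\mb R)\ge s_{r_c}(\mb A)-\|\mb E\|$, we obtain $\widehat\Pi_{ii}\le\|\mb R_{i,\cdot}\|^2/s_{r_c}^2(\mb R)=O_p(1/p)$. Hence $|d_i|\le\widehat\Pi_{ii}^{1/2}\|\mb d\|=o_p(1)$.

The $i$th coordinates of the first two terms in \eqref{rem} are $O_p(n^{-1/2})$. For the third, \eqref{varsum} and Assumption~\ref{D} give $\E\|\mb E_{i,\cdot}\mb E^\top\|^2\le Knp+Kn^2N_p^*\le Knp$. By \eqref{Enorm} and \eqref{wedin},
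\[
\|\mb E_{i,\cdot}\fDelta\|\le O_p(p^{-1/2})\big(\|\mb E_{i,\cdot}\|\,\|\mb E^\top\fPi\|+\|\mb E_{i,\cdot}\mb E^\top\|\,\|\widehat\fPi-\fPi\|\big)=o_p(\sqrt n).
\]
Thus $r_i=o_p(1)$. Finally, $S_i=(m_1S_i^{(1)}+m_2S_i^{(2)})/n$. Applying \eqref{lindeberg} to sines and cosines of multiples of $S_i/\sigma_i$, and using Lemma~\ref{lem:mart}(ii), shows that $S_i/\sigma_i$ converges in law to $N(0,1)$.
\end{proof}

\end{document}
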